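\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,stmaryrd}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title{Overgroups of exterior powers of an elementary group.\\Sandwich classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EO}{EO}
\DeclareMathOperator{\Ep}{Ep}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{\!#1}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\FF}{\mathbb F}
\newcommand{\ve}{\varepsilon}
\newcommand{\gc}[2]{\llbracket #1,#2\rrbracket}

\theoremstyle{plain}
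\newtheorem{theorem}{Theorem}
\newtheorem*{problem}{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We study the groups $H$ between $\bw{m}\E_n(R)$ and $\GL_{\binom nm}(R)$ for $n\geq 2m\geq4$, assuming $2\in R^*$ only when $n=2m$. Over any commutative ring $R$ we show that the right notion of a \textit{level} of $H$ is an $S_{n-2}$-invariant subalgebra of $R^{\binom{n-2}{m-1}}$, and that every such subalgebra occurs. We prove the \textit{sandwich classification} by these levels over local--global rings without residue field $\FF_2$, in particular over all semilocal rings with $2\in R^*$. This decides the conjectured \textit{standard description} by ideals: for $3\leq m<n/2$ and $2\in R^*$ it holds if and only if $R$ is von Neumann regular.
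\end{abstract}
\maketitle

\section*{Introduction}

We are concerned with the following problem.

\begin{problem}
Let $R$ be a commutative ring and $N=\binom nm$. Classify the groups $H$ such that
$$\bw{m}\E_n(R)\leq H\leq\GL_N(R).$$
\end{problem}

The expected answer, known as the \textit{standard description}, was put forward by Roman Lubkov and Ilia Nekrasov~\cite{LN1}, see also~\cite{Lub}. It predicts that for $n\geq 3m$ and $2\in R^*$ each $H$ determines a unique ideal $A$ with
$$\bw{m}\E_n(R)\cdot\E_N(R,A)\leq H\leq N_{\GL_N(R)}\bigl(\bw{m}\E_n(R)\cdot\E_N(R,A)\bigr).\eqno{(*)}$$
For $n<3m$ the ideal is to be replaced by a net of ideals, which records the elementary transvections in $H$.
\medskip

The problem is part of the programme of carrying Michael Aschbacher's subgroup structure theorem~\cite{Asch} from finite fields to rings. Exterior powers belong to his class $\mathcal S$; the history is told in~\cite{VS}. Over algebraically closed fields the closed connected overgroups are known from the work of Gary Seitz~\cite{Seitz}. Bruce Cooperstein~\cite{Coop} treated $m=2$ over finite fields, and the case $(n,m)=(4,2)$ is covered by the theorem of Nikolai Vavilov and Victor Petrov on $\EO_6(R)$~\cite{VP}. For general $m$, the paper~\cite{LN1} studies the lower bound in $(*)$ and its normalizer, and~\cite{LN2} studies invariant forms and the normalizer of $\bw{m}\E_n$. The missing step has been the extraction of unipotents, which yields the upper bound. For $m=2$ it is announced in~\cite{Lub}, based on a method of Lubkov and Alexei Stepanov~\cite{LS}. For $m\geq3$ we know of no earlier result of this kind, even for $R=\mathbb Q$.

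We show that $(*)$ and its version with nets fail for every $m\geq 3$ as soon as $R$ has an ideal $A\neq A^2$. We then determine the correct levels over all commutative rings, and prove the corresponding classification, for all $m$, over local--global rings without residue field $\FF_2$. Example~\ref{ex} also contradicts Proposition~1 of~\cite{LN1} and the last assertion of the level computation theorem there. The reason is that the commutator used in~\cite{LN1} to compare two ideals of the net has parameter $\xi^2$ in place of $\xi$. The same example shows that the statement for $m=2$ in~\cite{Lub} needs an additional hypothesis, such as $n-2\in R^*$. No result of these papers is used below.

Our extraction rests on the fact that two unipotent one-parameter groups may generate $\SL_2$ over a larger ring. For fields this is Dickson's lemma and its extension by Evgenii Bashkirov~\cite{Bash}. We prove a weak form of it over rings by continued fractions and a counting argument. Stabilizers of Lie subalgebras as upper bounds, and levels that are not ideals, appear in the work of Pavel Gvozdevsky on subsystem subgroups~\cite{Gv}.

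We do not prove the corrected classification over all commutative rings. For instance, over $\mathbb Z[1/2]$ with $n>2m$ it remains open for overgroups of the smallest level. Residue fields $\FF_2$ are excluded from the classification, and the case $n=2m$, $2\notin R^*$ is not treated.
\medskip

The results are stated in Section~\ref{sec:main}, and Section~\ref{sec:not} fixes the notation. The proofs occupy Section~\ref{sec:proofs}. Levels are computed in \S\S\ref{sub:elem}--\ref{sub:level}, unipotents are extracted in \S\S\ref{sub:words}--\ref{sub:extr}, the normalizer is found in \S\ref{sub:norm}, and \S\ref{sub:std} returns to $(*)$.

\section{Main results}\label{sec:main}

The groups $\bw{m}\E_n(R)$ and $\bw{n-m}\E_n(R)$ are conjugate, so we may take $n\geq2m$. \textit{Throughout the paper $R$ is a commutative ring, $n\geq 2m\geq4$, and}
\begin{equation}\label{H}
n>2m\quad\text{or}\quad 2\in R^*.
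\end{equation}
An \textit{overgroup} is a subgroup of $\GL_N(R)$ that contains $\bw{m}\E_n(R)$.

Let $\cF\cong R^r$, $r=\binom{n-2}{m-1}$, be the algebra of $R$-valued functions on the $(m-1)$-subsets of a set with $n-2$ elements. A \textit{level} is a unital $R$-subalgebra $\cA\subseteq\cF$ stable under $S_{n-2}$. By this stability, for any $i\neq j$ we may regard $\cA$ as an algebra of functions on the $(m-1)$-subsets $C$ of $[n]\setminus\{i,j\}$. For a function $f$ on these subsets define an operator on $\bw{m}R^n$ by
$$X_{ij}(f)\colon e_j\wedge e_C\longmapsto f(C)\,e_i\wedge e_C,$$
the remaining basis vectors going to zero, and put $x_{ij}(f)=1+X_{ij}(f)$. A constant function $\xi$ gives $x_{ij}(\xi)=\bw{m}t_{i,j}(\xi)$. Set
$$\E(\cA)=\langle x_{ij}(f)\mid i\neq j,\ f\in\cA\rangle,\qquad \lev(H)=\{f\in\cF\mid x_{12}(f)\in H\},$$
and let $L(\cA)$ be the Lie subalgebra of $\M_N(R)$ generated by all $X_{ij}(f)$ with $f\in\cA$. The smallest level $R$ consists of the constants, and $\E(R)=\bw{m}\E_n(R)$. The largest is $\cF$. An ideal $A$ in $(*)$ corresponds to the level $R+A\cF$.

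\begin{theorem}[Level computation]\label{thm:level}
Let $R$ be any commutative ring.
\begin{enumerate}
\item For every overgroup $H$ the set $\lev(H)$ is a level, and it is the largest level $\cA$ with $\E(\cA)\leq H$. Every elementary transvection of $H$ lies in $\E(\lev(H))$.
\item For every level $\cA$ the group $\E(\cA)$ is perfect, and all groups between $\E(\cA)$ and its normalizer have level $\cA$. In particular, every level occurs.
\end{enumerate}
\end{theorem}

A ring is \textit{local--global}, or an \textit{LG-ring}, if every polynomial in several variables whose values generate the unit ideal takes an invertible value~\cite{EG}. Semilocal rings and rings of dimension zero are LG-rings.

\begin{theorem}[Sandwich classification]\label{thm:sandwich}
Let $R$ be an LG-ring without residue field $\FF_2$. For every overgroup $H$ there is a unique level $\cA$ such that
$$\E(\cA)\leq H\leq N_{\GL_N(R)}\bigl(\E(\cA)\bigr).$$
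Moreover, $N_{\GL_N(R)}\bigl(\E(\cA)\bigr)=\{g\in\GL_N(R)\mid gL(\cA)g^{-1}=L(\cA)\}$.
\end{theorem}

\begin{corollary}\label{cor:field}
Let $K\neq\FF_2$ be a field. If $n>2m$, then every overgroup either normalizes $\bw{m}\E_n(K)$ or contains $\SL_N(K)$. If $n=2m$ and $\operatorname{char}K\neq2$, the only further possibility is that it contains and normalizes the group $\EO_N(K)$ \textup($m$ even\textup) or $\Ep_N(K)$ \textup($m$ odd\textup) of the form $u\wedge v$.
\end{corollary}

Recall that $R$ is \textit{von Neumann regular} if $A=A^2$ for all ideals $A$. Such rings have dimension zero.

\begin{theorem}[Standard description]\label{thm:std}\leavevmode
\begin{enumerate}
\item Let $m\geq3$, and let $A\neq A^2$ be an ideal of $R$. There is an overgroup $H$ all of whose elementary transvections are trivial modulo $A^2$, and which normalizes no group between $\bw{m}\E_n(R)$ and $\bw{m}\E_n(R)\cdot\GL_N(R,A^2)$. Hence $(*)$ fails for $H$, and so does its version with a net of ideals.
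\item Let $n>2m$, and let $R$ be von Neumann regular without residue field $\FF_2$. Then every overgroup satisfies $(*)$ for a unique ideal.
\end{enumerate}
Thus for $3\leq m<n/2$ and $2\in R^*$ the standard description holds exactly for von Neumann regular rings.
\end{theorem}

Theorem~\ref{thm:sandwich} also has consequences for rings that are not local--global.

\begin{corollary}\label{cor:rel}
Let $B$ be an ideal such that $R/B$ is an LG-ring without residue field $\FF_2$. An overgroup $H$ containing all $t_{I,J}(\xi)$, $\xi\in B$, normalizes $\E(\lev(H))$. If $n>2m$ and $R$ is a Noetherian domain of dimension one without residue field $\FF_2$, this conclusion holds for every $H$ with $\lev(H)\neq R$.
\end{corollary}

\section{Principal notation}\label{sec:not}

We write ${}^gW=gWg^{-1}$. The group commutator is $\gc gh=ghg^{-1}h^{-1}$, and the Lie bracket is $[Z,W]=ZW-WZ$. The module $V=\bw{m}R^n$ has the basis $e_I$, where $I$ runs over the $m$-subsets of $[n]=\{1,\dots,n\}$ in lexicographic order. Put $M=\M_N(R)$, with matrix units $e_{I,J}$, and $t_{I,J}(\xi)=1+\xi e_{I,J}$. We abbreviate $E=\bw{m}\E_n(R)$ and $X_{ij}=X_{ij}(1)$. For a submodule $L\subseteq M$ let $N(L)=\{g\in\GL_N(R)\mid {}^gL=L\}$.

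The \textit{weight} of $e_{I,J}$ is $\mu=\sum_{i\in I}\ve_i-\sum_{j\in J}\ve_j\in\mathbb Z^n$. Its coordinates $\mu_i$ lie in $\{0,\pm1\}$, and each of $1$, $-1$ occurs $k(\mu)=|I\setminus J|$ times. If $n>2m$, every weight has a zero coordinate. Weights define a ring grading $M=\bigoplus M_\mu$, and $W_\mu$ denotes a component of $W$. A product of homogeneous matrices vanishes whenever the sum of their weights has a coordinate outside $\{0,\pm1\}$; we use this without comment. The space $M_{\ve_i-\ve_j}$ consists of the $X_{ij}(f)$. The space $M_0$ consists of the diagonal matrices, which we view as functions of $I$. We write $\eta_l$ for the function equal to $1$ on sets containing $l$ and to $0$ on the others. The map
$$\pi_{ij}(W)=X_{ij}X_{ji}WX_{ji}X_{ij}$$
is the projection of $M$ onto the sum of the $M_\mu$ with $(\mu_i,\mu_j)=(1,-1)$.

The group $S_n$ acts on $V$ through permutation matrices, and ${}^\sigma X_{ij}(f)=X_{\sigma i,\sigma j}(\sigma f)$. Let $s_{ij}$ be a transposition. On each $M_\mu$, conjugation by $x_{ij}(1)x_{ji}(-1)x_{ij}(1)\in E$ agrees up to sign with conjugation by $s_{ij}$. So if $\mu\neq0$, $W\in M_\mu$ and $1+W$ lies in an overgroup, then so do all $1\pm{}^\sigma W$.

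For an ideal $B$, the group $\E_N(B)$ is generated by the $t_{I,J}(\xi)$ with $\xi\in B$, the group $\E_N(R,B)$ is its normal closure in $\E_N(R)$, and $\GL_N(R,B)$ is the kernel of reduction modulo $B$. In \S\ref{sub:std} we use the following classical facts~\cite{Sus,Tits,Vas}: $\E_N(R,B)$ is normal in $\GL_N(R)$, and
\begin{equation}\label{classical}
\E_N(R,B^2)\leq\E_N(B),\qquad \gc{\E_N(R)}{\GL_N(R,B)}=\E_N(R,B).
\end{equation}

\section{Proofs \& Computations}\label{sec:proofs}

\subsection{Elementary calculations}\label{sub:elem}

For distinct $i,j,l$, evaluation on basis vectors gives
\begin{equation}\label{lie}
[X_{ij}(f),X_{jl}(g)]=X_{il}(s_{jl}f\cdot s_{ij}g),\qquad [X_{ij}(f),X_{ji}(g)]=[X_{ij}(fg),X_{ji}].
\end{equation}
If $Z^2=W^2=WZW=0$, then
\begin{equation}\label{comm}
\gc{1+Z}{1+W}=(1+[Z,W])(1-ZWZ).
\end{equation}
In particular,
\begin{equation}\label{st}
\gc{x_{ij}(f)}{x_{jl}(g)}=x_{il}(s_{jl}f\cdot s_{ij}g).
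\end{equation}
Finally, suppose that $P^2=Q^2=PQP=QPQ=PWP=QWQ=0$, and put $Z=[P,Q]$. Then
\begin{equation}\label{heis}
ZWZ=[Q,[Z,[P,W]]],
\end{equation}
since both sides equal $PQWPQ+QPWQP$.

\begin{lemma}\label{lem:types}
Let $W\in M_\mu$ and $s=s_{ij}$.
\begin{enumerate}
\item[(a)] If $\mu_i=1$ or $\mu_j=-1$, then $[X_{ij}(f),W]=0$.
\item[(b)] If $(\mu_i,\mu_j)=(0,1)$, then $[X_{ij},W]={}^sW$. If $(\mu_i,\mu_j)=(-1,0)$, then $[X_{ij},W]=-{}^sW$.
\item[(c)] If $(\mu_i,\mu_j)=(0,0)$, then $[X_{ji},[X_{ij},W]]=W-{}^sW$.
\item[(d)] Let $(\mu_i,\mu_j)=(1,-1)$ and $W'=[X_{ji},W]$. Then $X_{ji}WX_{ji}={}^sW$ and $[X_{ij},W']=2W$. If $\mu_l=0$, then $[X_{il},W']={}^{s_{jl}}W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Split $V=V_\varnothing\oplus V_i\oplus V_j\oplus V_{ij}$ according to $I\cap\{i,j\}$. The maps $X_{ij}\colon V_j\to V_i$ and $X_{ji}\colon V_i\to V_j$ are mutually inverse, and both vanish on the other summands. The matrix $s$ acts as $1$ on $V_\varnothing$, as $-1$ on $V_{ij}$, and as $X_{ij}+X_{ji}$ on $V_i\oplus V_j$. Block multiplication now gives everything except the last formula. For that one, the Jacobi identity and (a) give $[X_{il},W']=-[X_{jl},W]$, and (b) applies.
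\end{proof}

\subsection{The Lie algebra of a level}\label{sub:lie}

Fix a level $\cA$, and put $L=L(\cA)$ and $L_{ij}=\{X_{ij}(f)\mid f\in\cA\}$. The algebra $L$ is graded and stable under $S_n$, and $L=[L,L]$ by~\eqref{lie}. Write $L_\mu=L\cap M_\mu$.

\begin{proposition}\label{prop:lie}
We have $L_{\ve_i-\ve_j}=L_{ij}$, and $L_\mu=[X_{ij},L_{\mu-\ve_i+\ve_j}]$ whenever $(\mu_i,\mu_j)=(1,-1)$. Moreover, $ZLZ\subseteq L$ for $Z\in L_{ij}$. Consequently $\E(\cA)\leq N(L)$.
\end{proposition}
\begin{proof}
Put $L'_0=\sum_{p\neq q}[L_{pq},X_{qp}]$. For a weight $\mu=\sum_{t=1}^k(\ve_{a_t}-\ve_{b_t})$ with all indices distinct, put
$$L'_\mu=\ad X_{a_1b_1}\cdots\ad X_{a_kb_k}(L'_0).$$
These operators commute. The result does not depend on how the $a_t$ are paired with the $b_t$, because permutations of the $b_t$ preserve $L'_0$ and act on $M_\mu$ by signs. The module $L'=\bigoplus L'_\mu\subseteq L$ is stable under $S_n$. We prove that $L'=L$.

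\textit{Root components.} Let $f\in\cA$ and $\varphi=[X_{pq}(f),X_{qp}]$. Then $\varphi(C\cup p)=f(C)$ and $\varphi(C\cup q)=-f(C)$ for $C$ avoiding $p,q$, and $\varphi$ vanishes elsewhere. We have $[\varphi,X_{ij}(h)]=X_{ij}(gh)$, where $g(C)=\varphi(C\cup i)-\varphi(C\cup j)$. Up to interchanging $i,j$ or $p,q$, there are three cases:
\begin{itemize}
\item if $(i,j)=(p,q)$, then $g=2f$;
\item if $i=p$ and $j\neq q$, then $g=s_{qj}f$;
\item if $i,j,p,q$ are distinct, then $g=f'-s_{pq}f'$ with $f'=s_{pi}s_{qj}f$.
\end{itemize}
Hence $L'_{\ve_i-\ve_j}=L_{ij}$ and $[L'_0,L_{ij}]\subseteq L_{ij}$.

\textit{Stability under $\ad X_{ij}$.} Let $W\in L'_\mu$. If $(\mu_i,\mu_j)=(0,0)$, then $[X_{ij},W]\in L'$ by definition. If $(\mu_i,\mu_j)=(-1,1)$, then $W=[X_{ji},W_1]$ with $W_1\in L'_{\mu+\ve_i-\ve_j}$, and Lemma~\ref{lem:types}(c) applies. The other cases are covered by Lemma~\ref{lem:types}(a),(b).

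\textit{Stability under $\ad L_{pq}$.} Let $Z\in L_{pq}$ and $W\in L'_\mu$. We show that $[Z,W]\in L'$ by induction on $k=k(\mu)$, the case $k=0$ being known. If $\mu_p=1$ or $\mu_q=-1$, the bracket is zero. Suppose that $\mu_p=-1$. For $k=1$ use~\eqref{lie}. For $k\geq2$ choose $a\neq q$ with $\mu_a=1$, and write $W=[X_{ap},W_1]$ with $W_1\in L'_{\mu-\ve_a+\ve_p}$. Then
$$[Z,W]=[[Z,X_{ap}],W_1]+[X_{ap},[Z,W_1]].$$
Since $[Z,X_{ap}]\in L_{aq}$, both terms lie in $L'$ by induction. The case $\mu_q=1$ is symmetric. It remains to consider $\mu_p=\mu_q=0$. Choose $b$ with $\mu_b=-1$, and write $Z=[X_{pb},Z_1]$ with $Z_1\in L_{bq}$. As $[X_{pb},W]=0$, we get $[Z,W]=[X_{pb},[Z_1,W]]$, which lies in $L'$ by the preceding case.

Thus $L'=L$, and the first assertion follows. Now let $Z\in L_{ij}$ and $W\in L_\nu$. If $2\in R^*$, then $ZWZ=-\frac12[Z,[Z,W]]\in L$. Otherwise $n>2m$. We may assume that $(\nu_i,\nu_j)=(-1,1)$, since $ZWZ=0$ in all other cases. Choose $l$ with $\nu_l=0$, write $Z=[X_{il},Q]$ with $Q\in L_{lj}$, and apply~\eqref{heis}. Finally, ${}^{1+Z}W=W+[Z,W]-ZWZ$, so $1+Z\in N(L)$.
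\end{proof}

Lemma~\ref{lem:types}(d) and~\eqref{H} give a test for membership in $L$. If $W\in M_\mu$ and $(\mu_i,\mu_j)=(1,-1)$, then
\begin{equation}\label{lower}
W\in L\iff [X_{ji},W]\in L.
\end{equation}

\subsection{Level computation}\label{sub:level}

\begin{proposition}\label{prop:level}
Let $H$ be an overgroup. Then $\cA=\lev(H)$ is a level and $\E(\cA)\leq H$. For $\mu\neq0$ and $W\in M_\mu$,
$$W\in L(\cA)\iff 1+W\in\E(\cA)\iff 1+W\in H.$$
\end{proposition}
\begin{proof}
The set $\cA$ is an additive group containing the constants. Conjugation by $E$ shows that it is stable under $S_{n-2}$ and that $x_{ij}(f)\in H$ if and only if $f\in\cA$. By~\eqref{st} it is closed under products.

We prove the equivalences by induction on $k(\mu)$. For $k(\mu)=1$ they follow from Proposition~\ref{prop:lie}. Let $k(\mu)\geq2$ and $(\mu_i,\mu_j)=(1,-1)$. If $W\in L(\cA)$, write $W=[X_{ij},W_1]$ with $W_1\in L_{\mu-\ve_i+\ve_j}$. Then $1+W=\gc{x_{ij}(1)}{1+W_1}\in\E(\cA)$ by~\eqref{comm}. Conversely, let $1+W\in H$. By~\eqref{comm} and Lemma~\ref{lem:types}(d),
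$$\gc{x_{ji}(1)}{1+W}=(1+[X_{ji},W])(1-{}^{s_{ij}}W).$$
The second factor lies in $H$, hence so does the first. By induction $[X_{ji},W]\in L(\cA)$, and so $W\in L(\cA)$ by~\eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Part (1) follows from Proposition~\ref{prop:level}. The group $\E(\cA)$ is perfect by~\eqref{st}. If $x_{12}(f)\in\E(\cA)$, then $x_{12}(f)$ normalizes $L(\cA)$, so that
$$X_{13}(s_{23}f)={}^{x_{12}(f)}X_{23}-X_{23}\in L(\cA)$$
and $f\in\cA$. Thus $\lev(\E(\cA))=\cA$. If $x_{12}(f)$ only normalizes $\E(\cA)$, then $x_{13}(s_{23}f)=\gc{x_{12}(f)}{x_{23}(1)}\in\E(\cA)$, and again $f\in\cA$.
\end{proof}

The net of $H$ can be read off from its level. Let $I\setminus J=\{a_1,\dots,a_k\}$ and $J\setminus I=\{b_1,\dots,b_k\}$. Then $e_{I,J}=\pm X_{a_1b_1}\cdots X_{a_kb_k}\prod_{c\in I\cap J}\eta_c$ and $[X_{ba},X_{ab}]=\eta_b-\eta_a$. Applying~\eqref{lower} $k-1$ times, we obtain
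\begin{equation}\label{net}
t_{I,J}(\xi)\in H\iff \xi\prod_{t=2}^k(\eta_{a_t}-\eta_{b_t})\prod_{c\in I\cap J}\eta_c\in\lev(H).
\end{equation}

\subsection{Words in two unipotents}\label{sub:words}

For a commutative ring $S$ let $\Gamma(S)\leq\SL_2(S[z])$ be the group generated by the \textit{letters}
$$x(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad y(s)=\begin{pmatrix}1&0\\sz&1\end{pmatrix},\qquad s\in S.$$
Each element has the form $w=\left(\begin{smallmatrix}a&b\\zc&d\end{smallmatrix}\right)$ with $a(0)=d(0)=1$. We call $(a,c)$ the \textit{pair} of $w$. Left multiplication by $x(s)$ turns it into $(a+szc,c)$, and left multiplication by $y(s)$ turns it into $(a,c+sa)$. A \textit{reduced word of length $\ell\geq1$} is a product
$$y(s_\ell)x(t_{\ell-1})\cdots x(t_1)y(s_1)$$
with all parameters invertible. Both polynomials of its pair have degree $\ell-1$ and invertible leading coefficients.

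These pairs are recognized by Euclid's algorithm. For $a,c$ of degree less than $\ell$ define a polynomial $\Delta_\ell(a,c)$ in their coefficients as follows. Put $\Delta_1(a,c)=ac$. For $\ell>1$ let $\alpha,\gamma$ be the coefficients of $z^{\ell-1}$ in $a,c$. Put $c'=\alpha c-\gamma a$, let $\gamma'$ be its coefficient of $z^{\ell-2}$, and set
$$a'=\gamma'a-\alpha zc',\qquad \Delta_\ell(a,c)=\alpha\gamma\gamma'\,\Delta_{\ell-1}(a',c').$$
The polynomial $\Delta_\ell$ is homogeneous in $a$ and in $c$. If $\alpha,\gamma,\gamma'$ are units, then $x(-\alpha^2/\gamma')\,y(-\gamma/\alpha)$ takes $(a,c)$ to $(a'/\gamma',c'/\alpha)$. By induction, \textit{a pair $(a,c)$ with $a(0)=1$ comes from a reduced word of length $\ell$ if and only if $\Delta_\ell(a,c)\in S^*$.}

\begin{lemma}\label{lem:field}
Let $F\neq\FF_2$ be a field, and let $\chi\in F[z]$ be monic of degree $p\geq2$. For every $\ell\geq72p^2$ there is a reduced word of length $\ell$ such that $\chi$ divides $c$ and $a$ is not congruent to a constant modulo $\chi$.
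\end{lemma}
\begin{proof}
Call an element of $\Gamma(F)$ \textit{good} if its pair has these two properties. We first find a good reduced word of some length $\ell_0\leq3p$.

\textit{Finite fields.} Let $|F|=q\geq3$. It suffices to find a good product with at most $3p$ letters $y$. Indeed, we can merge adjacent letters of the same kind, and deleting letters $x$ from the ends does not change the pair modulo $\chi$. Suppose that there is no such product.

Consider the alternating products of $j\leq2p$ nontrivial letters whose rightmost letter is $y$, including the empty product. There are $(q-1)^j$ of them for each $j$. Their pairs are distinct, since degrees and leading coefficients determine the leftmost letter. They satisfy $\deg c<p$ and $\deg a\leq p$, with $\deg a<p$ when $j<2p$. Each pair is unimodular and so defines a point of $\mathbb P=\mathbb P^1(F[z]/(\chi))$. Note that $|\mathbb P|\leq(q+1)^p$, with equality only if $\chi$ is a product of distinct linear factors.

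If $w_1,w_2$ define the same point, then the pair $(a,c)$ of $w_1^{-1}w_2$ satisfies
$$c=a_1c_2-a_2c_1\equiv0,\qquad (a_2,c_2)\equiv a\cdot(a_1,c_1)\pmod\chi.$$
By our supposition $a$ is congruent to a nonzero constant. Put $\Sigma=\sum_{j<2p}(q-1)^j$. Since $p\geq2$ and $(q-1)^2\geq q+1$, we have
$$\Sigma>q(q-1)^{2p-2}\geq q(q+1)^{p-1}.$$

Suppose that $\chi(0)=0$. Then the constant is $1$, so the $\Sigma$ products with $j<2p$ give distinct points. All of them have first coordinate nonzero at $z=0$, and there are at most $q(q+1)^{p-1}$ such points. This is a contradiction.

Suppose that $\chi(0)\neq0$. As $a(0)=1$, all $1+(q-1)\Sigma$ pairs are distinct modulo $\chi$. At most $q-1$ of them give any one point, so $\Sigma<|\mathbb P|$. For $q\geq4$ this contradicts $q(q-1)^{2p-2}\geq(q+1)^p$. For $q=3$ we have $\Sigma=4^p-1$, so $|\mathbb P|=4^p$ and $\chi=z^2-1$. But then $(x(1)y(1))^6$ is good, because it equals $-1$ at $z=1$ and equals $1$ at $z=-1$.

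\textit{Infinite fields.} The subring $F_0$ generated by the coefficients of $\chi$ has a homomorphism to a finite field with more than two elements. Take a good reduced word of length $\ell_0\leq 3p$ over that field. For a suitable $i\geq1$ it gives a nonzero value of
$$\Delta_{\ell_0}(a,\chi\psi)\cdot\bigl(\text{the coefficient of $z^i$ in } a\bmod\chi\bigr).$$
This is a polynomial over $F_0$ in the coefficients of $a$ and $\psi$, where $a(0)=1$. It is therefore nonzero, and it takes a nonzero value over $F$.

\textit{Adjusting the length.} Let $w$ be a good reduced word of length $\ell_0$. The reduced word $u=w\,x(1)\,w^{-1}$ has length $2\ell_0$ and is upper unitriangular modulo $z\chi$. The same holds for its conjugate $u'$ by $\diag(\lambda,1)$, where $\lambda\neq0,1$. In $uu'$ the two middle letters merge without cancelling, so $uu'$ is reduced of length $4\ell_0-1$. Multiplying $w$ on the right by $x(1)u$ or by $x(1)uu'$ keeps it good and reduced. Since $2\ell_0$ and $4\ell_0-1$ are coprime, we reach every length $\ell\geq\ell_0+(2\ell_0-1)(4\ell_0-2)$, and this bound is at most $8\ell_0^2\leq72p^2$.
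\end{proof}

\begin{proposition}\label{prop:words}
Let $R$ be an LG-ring without residue field $\FF_2$, let $\zeta\in M$, and let $S$ be a proper unital $R$-subalgebra of $T=R[\zeta]$. Then some element of $\Gamma(S)$ has $c(\zeta)=0$ and $a(\zeta)\notin S$.
\end{proposition}
\begin{proof}
The ring $S$ is integral over $R$, so it has no residue field $\FF_2$. It is also an LG-ring (compare~\cite{EG}). To see this, let the values of a polynomial $\Theta$ generate $S$. Only finitely many maximal ideals of $S$ lie over a given maximal ideal $\mathfrak p$ of $R$, because $T$ is finite over $R$. By the Chinese remainder theorem some value $\Theta(P)$ avoids all of them, and then $\det\Theta(P)\notin\mathfrak p$. Hence finitely many $\det\Theta(P_i)$ generate $R$, and the polynomial $\det\Theta(\sum t_iP_i)$ over $R$ takes an invertible value. By the Cayley--Hamilton theorem, an element of $S$ with invertible determinant is a unit of $S$.

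Let $\mathfrak a$ be the kernel of $S[z]\to T$, $z\mapsto\zeta$. It contains the characteristic polynomial $\chi_0$ of $\zeta$. By Nakayama's lemma $T\neq S+\mathfrak mT$ for some maximal ideal $\mathfrak m$ of $S$. Thus the image of $\mathfrak a$ in $(S/\mathfrak m)[z]$ is generated by a monic $\chi$ with $2\leq\deg\chi\leq N$. Put $\ell=72N^2$, and let $\mathcal P$ be the set of pairs $(a,c)$ of degree less than $\ell$ with $a(0)=1$ and $c\in\mathfrak a$. Division by $\chi_0$ shows that each multiple of $\chi$ of degree less than $\ell$ lifts to an element of $\mathfrak a$ of degree less than $\ell$. So Lemma~\ref{lem:field} provides $P_0=(a_0,c_0)\in\mathcal P$ with
$$\Delta_\ell(P_0)\notin\mathfrak m,\qquad a_0(\zeta)\notin S+\mathfrak mT.$$

For any other maximal ideal $\mathfrak n$, the same lemma applied to $\chi_0\bmod\mathfrak n$ provides $P\in\mathcal P$ with $\Delta_\ell(P)\notin\mathfrak n$. Replacing $P$ by $P_0+t(P-P_0)$ with $t\in\mathfrak m\cap(1+\mathfrak n)$, we may assume that $P\equiv P_0\pmod{\mathfrak m}$. Hence there are $P_1,\dots,P_v\in\mathcal P$, all congruent to $P_0$ modulo $\mathfrak m$, such that $\Delta_\ell(P_0),\dots,\Delta_\ell(P_v)$ generate $S$. As $S$ is an LG-ring, $\Delta_\ell$ is invertible at some pair $P_0+\sum t_i(P_i-P_0)\in\mathcal P$. This pair comes from a word in $\Gamma(S)$ and has the required properties.
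\end{proof}

\subsection{Extraction of unipotents}\label{sub:extr}

In this subsection $R$ is an LG-ring without residue field $\FF_2$. Let $H$ be an overgroup, $L=L(\lev(H))$ and $X=X_{12}$. Let $U=XMX$; this is the sum of the $M_\mu$ with $(\mu_1,\mu_2)=(1,-1)$, and $U^2=0$.

The elements $t^2-t$, $t\in R$, generate the unit ideal. For $Z^2=0$ we have ${}^{1+tZ}W=W+t[Z,W]-t^2ZWZ$. Comparing this with the same formula for $t=1$, we obtain:
\begin{equation}\label{sep}
\text{a submodule of $M$ normalized by $1+RZ$ is stable under $W\mapsto[Z,W]$ and $W\mapsto ZWZ$.}
\end{equation}

\begin{lemma}\label{lem:U}
For $Z\in U$ we have $1+RZ\subseteq H$ if and only if $Z\in L$.
\end{lemma}
\begin{proof}
The elements $Z\in U$ with $1+RZ\subseteq H$ form a submodule normalized by $x_{jl}(R)$ for all $j,l\geq3$. By~\eqref{sep} it is stable under the corresponding projections $\pi_{jl}$. These projections separate the weights of $U$, so the submodule is graded. Now apply Proposition~\ref{prop:level}.
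\end{proof}

\begin{lemma}\label{lem:diag}
Let $g\in H$. Suppose that $(g^{\pm1}-1)\ker X\subseteq\im X$ and $gX=Xg^{-1}=Z$. Then $1+RZ\subseteq H$.
\end{lemma}
\begin{proof}
Grade $V=V^{1}\oplus V^0\oplus V^{-1}$ by the value of $\eta_1-\eta_2$ on basis vectors. Then $\im X=V^1$ and $\ker X=V^1\oplus V^0$. So $g$ is block upper triangular with diagonal blocks $\alpha,1,\delta$, and $Z=\alpha X=X\delta^{-1}\in U$.

For $l\geq3$ the operators $P=X_{1l}$ and $Q=X_{l2}$ have degree $1$, and they satisfy $PQ=X(1-\eta_l)$ and $QP=-\eta_lX$. The degree $1$ part of ${}^gP$ is $\alpha P$ on $V^0$ and $P\delta^{-1}$ on $V^{-1}$; the rest has degree $2$. Operators of degree at least $3$ vanish, so for all $t\in R$
$$\gc{{}^g(1+P)}{1+tQ}=1+t(\alpha PQ-QP\delta^{-1})=1+t\bigl(Z+[\eta_l,Z]\bigr)\in H.$$
By Lemma~\ref{lem:U}, $(1+\mu_l)Z_\mu\in L$ for all $\mu$ and all $l\geq3$. For each weight $\mu$ of $U$ some $1+\mu_l$ with $l\geq3$ is invertible. Indeed, if $n>2m$ we take $\mu_l=0$, and if $2\in R^*$ we take any $\mu_l\geq0$. Thus $Z\in L$, and Lemma~\ref{lem:U} applies again.
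\end{proof}

\begin{proposition}\label{prop:key}
If $h\in H$ and $Y={}^hX$, then $XYX\in L$.
\end{proposition}
\begin{proof}
The matrix $\zeta=XY+YX$ commutes with $X$ and $Y$, and $\zeta X=XYX$. Consider the $R$-module
$$\mathcal S=\{s\in R[\zeta]\mid 1+RsX\subseteq H,\ 1+RsY\subseteq H\}.$$
It contains $R$. By Lemma~\ref{lem:U} it suffices to show that $\zeta\in\mathcal S$.

For a unital $R$-subalgebra $S\subseteq R[\zeta]$, let $S^+$ be the $R$-span of the elements $a(\zeta)$, where $(a,c)$ runs over the pairs of elements of $\Gamma(S)$ with $c(\zeta)=0$. These $a(\zeta)$ form a multiplicative group, so $S^+$ is again a unital subalgebra. We claim that $S\subseteq\mathcal S$ implies $S^+\subseteq\mathcal S$.

The matrices $X_0=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $Y_0=\left(\begin{smallmatrix}0&0\\z&0\end{smallmatrix}\right)$ generate an $S[z]$-algebra with basis $1,X_0,Y_0,X_0Y_0$. Its defining relations are therefore $X_0^2=Y_0^2=0$ and $X_0Y_0+Y_0X_0=z$. So it has a homomorphism to $M$ with $(z,X_0,Y_0)\mapsto(\zeta,X,Y)$. If $S\subseteq\mathcal S$, this homomorphism takes $\Gamma(S)$ into $H$. Let $w\in\Gamma(S)$ have $c(\zeta)=0$, and write $a=1+za_1$, $d=1+zd_1$. With all polynomials evaluated at $\zeta$, the image $g$ of $w$ satisfies
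$$g=1+a_1XY+d_1YX+bX,\qquad g^{-1}=1+d_1XY+a_1YX-bX.$$
Hence $gX=Xg^{-1}=a(\zeta)X$ and $(g^{\pm1}-1)\ker X\subseteq\im X$. Lemma~\ref{lem:diag} gives $1+Ra(\zeta)X\subseteq H$. Now use the homomorphism with $X$ and $Y$ interchanged. Lemma~\ref{lem:diag}, conjugated by $h$, gives $1+Ra(\zeta)Y\subseteq H$. This proves the claim.

The operation $S\mapsto S^+$ is monotone, so $R\subseteq R^+\subseteq R^{++}\subseteq\cdots$. The union $S$ of this chain is a subalgebra contained in $\mathcal S$, and $S^+\subseteq S$. By Proposition~\ref{prop:words}, $S=R[\zeta]$.
\end{proof}

\begin{proposition}\label{prop:upper}
The group $H$ is contained in $N(L)$.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the $R$-span of the $H$-conjugates of $X$. It is normalized by $H$ and contains all $X_{ij}$. By~\eqref{sep} it is a Lie algebra and contains $[L_{ij},X_{jl}]=L_{il}$. So $L\subseteq\Lambda$.

Proposition~\ref{prop:key} and conjugation by $E$ give $X_{ji}\Lambda X_{ji}\subseteq L$ for all $i\neq j$. Then $\pi_{ij}(\Lambda)\subseteq L$ by Proposition~\ref{prop:lie}. Since $L$ is graded, all components of nonzero weight of elements of $\Lambda$ lie in $L$. Thus $\Lambda=L+\Lambda_0$ with $\Lambda_0\subseteq M_0$. The algebra $M_0$ is commutative, and $[\Lambda_0,L_\mu]\subseteq\Lambda\cap M_\mu=L_\mu$ for $\mu\neq0$. Therefore $L=[\Lambda,\Lambda]$, and $H$ normalizes $L$.
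\end{proof}

\subsection{Normalizer of \texorpdfstring{$\E(\cA)$}{E(A)}}\label{sub:norm}

Let $\cA$ be a level, $L=L(\cA)$, and let $D$ be the group of diagonal matrices in $N(L)$. It preserves each $L_{ij}$ and hence normalizes $\E(\cA)$. Let $\theta(g)$ be the product of the leading principal minors of $g$. The next lemma is a variant of the usual open cell decomposition of a subgroup normalized by a torus, cf.~\cite[\S2.1]{CGP}.

\begin{lemma}\label{lem:gauss}
Over any ring $R$, if $g\in N(L)$ and $\theta(g)\in R^*$, then $g\in\E(\cA)D$.
\end{lemma}
\begin{proof}
Write $g=u^-du^+$ with $d$ diagonal and $u^-$, $u^+$ lower and upper unitriangular. Order the weights lexicographically, so that the positions above the diagonal are those of positive weight. Then $\Ad g=\Ad u^-\Ad d\Ad u^+$ is the block triangular factorization of $\Ad g$ with respect to $M=\bigoplus M_\mu$. Gaussian elimination computes its factors from the blocks of $\Ad g$ by ring operations and inversion of pivots. The blocks preserve $L$, because $L$ is graded. The inverse of an automorphism of a free module of finite rank is a polynomial in that automorphism. Hence $u^-$, $d$ and $u^+$ lie in $N(L)$.

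Let $u\neq1$ be an upper unitriangular element of $N(L)$, and let $\mu>0$ be the least weight with $u_\mu\neq0$. By~\eqref{H} we can choose $i,j$ with $\mu_i-\mu_j\in R^*$. The matrix $\eta_i-\eta_j=[X_{ij},X_{ji}]$ lies in $L$, and its conjugate by $u$ has $\mu$-component $-(\mu_i-\mu_j)u_\mu$. So $u_\mu\in L$, and $1-u_\mu\in\E(\cA)$ by Proposition~\ref{prop:level}. Multiplying $u$ by $1-u_\mu$ raises the least weight, and by induction $u\in\E(\cA)$. Lower unitriangular matrices are treated in the same way.
\end{proof}

\begin{proposition}\label{prop:normal}
If $R$ is an LG-ring, then $\E(\cA)$ is normal in $N(L)$.
\end{proposition}
\begin{proof}
The normal closure $G$ of $\E(\cA)$ in $N(L)$ is perfect, since $\E(\cA)$ is perfect. The quotient $\E(\cA)D/\E(\cA)$ is abelian, so it suffices to prove $G\leq\E(\cA)D$. The group $G$ is generated by the elements $1+Y$, where $Y={}^gZ$, $g\in N(L)$ and $Z\in L_{ij}$. For such $Y$ we have $Y^2=0$ and $[Y,L]+YLY\subseteq L$.

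First let $R=K$ be a field. We use standard facts on algebraic groups~\cite{Borel}. The cocharacter $\lambda(t)=\bw{m}\diag(t^{2^n},\dots,t^4,t^2)$ acts on the basis of $V$ with strictly decreasing exponents. Let $\mathbf G$ be the algebraic group generated by the one-parameter groups $\lambda(t)$, $x_{ij}(t)$ and $1+tY$. It is smooth, connected and defined over $K$, and it normalizes $L$. It acts absolutely irreducibly on $V$, so it is reductive. The centralizer of $\lambda$ in $\mathbf G$ is smooth, connected and diagonal, so it is a split maximal torus. Each root subgroup is contracted by $\lambda$ or by $\lambda^{-1}$, and is therefore triangular. By the Bruhat decomposition, $\mathbf G(K)$ is generated by triangular matrices. These lie in $N(L)$, so Lemma~\ref{lem:gauss} gives $1+Y\in\mathbf G(K)\leq\E(\cA)D$. Only the stated properties of $Y$ were used.

Now let $R$ be an LG-ring. Modulo a maximal ideal $\mathfrak m$, the algebra $L$ maps onto $L(\bar\cA)$ and the group $\E(\cA)$ maps onto $\E(\bar\cA)$, where $\bar\cA$ is the image of $\cA$. By the field case, $v(1+Y)$ is diagonal modulo $\mathfrak m$ for some $v\in\E(\cA)$. Hence there are $v_1,\dots,v_s\in\E(\cA)$ such that the elements $\theta(v_i(1+Y))$ generate $R$. Write each $v_i$ as a product of generators, and let $1+Z_1,\dots,1+Z_p$ be the concatenation of these lists. The polynomial
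$$\theta\bigl((1+t_1Z_1)\cdots(1+t_pZ_p)(1+Y)\bigr)$$
has all $\theta(v_i(1+Y))$ among its values, so it takes an invertible value. Lemma~\ref{lem:gauss} now gives $1+Y\in\E(\cA)D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sandwich}]
Put $\cA=\lev(H)$. By Propositions~\ref{prop:level}, \ref{prop:upper} and~\ref{prop:normal},
$$\E(\cA)\leq H\leq N(L(\cA))\leq N_{\GL_N(R)}(\E(\cA)).$$
Uniqueness follows from Theorem~\ref{thm:level}(2). By the same statement the last group has level $\cA$, so Proposition~\ref{prop:upper} shows that it equals $N(L(\cA))$.
\end{proof}

\subsection{The standard description}\label{sub:std}

Consider an $S_{n-2}$-invariant equivalence relation on the $(m-1)$-subsets of an $(n-2)$-set. Suppose that $C\sim C'$, where $C'$ is neither $C$ nor its complement. Some transposition fixes $C$ and moves $C'$, so two sets differing in one element are equivalent, and then all sets are equivalent. Thus the relation is equality, the total relation, or (for $n=2m$) the partition into complementary pairs.

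\begin{lemma}\label{lem:power}
Let $n>2m$, let $\cA$ be a level, and let $A$ be the ideal generated by all differences $f(C)-f(C')$ with $f\in\cA$. Then $A^{r-1}\cF\subseteq\cA\subseteq R+A\cF$.
\end{lemma}
\begin{proof}
The second inclusion is clear. For fixed $C\neq C'$ the differences $f(C)-f(C')$, $f\in\cA$, form an ideal $A'$. Call two sets equivalent if every $f\in\cA$ takes congruent values on them modulo $A'$. This relation is invariant and $C\sim C'$, so it is total, and $A'=A$. Hence for every $\xi_{C'}\in A$ there is $f_{C'}\in\cA$ with $f_{C'}(C)=\xi_{C'}$ and $f_{C'}(C')=0$. The product of these functions over all $C'\neq C$ equals $\prod\xi_{C'}$ at $C$ and vanishes elsewhere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:field}]
A unital subalgebra of $K^r$ consists of the functions that are constant on the classes of an equivalence relation. So the only levels are $K$, $\cF$ and, for $n=2m\geq6$, the algebra of functions invariant under complementation. By~\eqref{net}, $\E(\cF)=\SL_N(K)$. For $n=2m$ the group $G=\EO_N(K)$ or $\Ep_N(K)$ contains $E$, and it is generated by elements $1+W$ with $W$ homogeneous of nonzero weight. So $G=\E(\lev(G))$ by Proposition~\ref{prop:level}. For $m\geq3$ it differs from $E$ and from $\SL_N(K)$, and thus corresponds to the third level. Now apply Theorem~\ref{thm:sandwich}.
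\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:std}]
(1) The module $\cA=R+\sum_lA\eta_l+A^2\cF$ is a level. Put $H=\E(\cA)$ and $L=L(\cA)$. Suppose that $t_{I,J}(\xi)\in H$, that is, $\xi e_{I,J}\in L$. If $c\in I\cap J$, choose $c'\notin I\cup J$; then $[X_{c'c},e_{I,J}]=\pm e_{(I\setminus c)\cup c',J}$. So we may assume that $I\cap J=\varnothing$. By Proposition~\ref{prop:lie},
$$\xi e_{I,J}\in\ad X_{a_2b_2}\cdots\ad X_{a_mb_m}(L_{a_1b_1}).$$
There are at least two operators here, and any two of them together annihilate $X_{a_1b_1}$ and all $X_{a_1b_1}\eta_l$. Hence $\xi\in A^2$.

Suppose that $H$ normalizes a group between $E$ and $E\cdot\GL_N(R,A^2)$. Then its image modulo $A^2$ normalizes $\bw{m}\E_n(R/A^2)$. By Theorem~\ref{thm:level}(2) the level of this image consists of constants. But it contains $\xi\eta_3$ for $\xi\in A\setminus A^2$, a contradiction. Any lower bound of the conjectured form is generated by $E$ and by conjugates of elementary transvections of $H$, so it is a group of the kind just excluded.

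(2) By Lemma~\ref{lem:power}, every level has the form $R+A\cF$ for a unique ideal $A$. Clearly $\E(R+A\cF)\leq E\cdot\E_N(R,A)$. Conversely, $\E(R+A\cF)$ contains $\E_N(A)$ by~\eqref{net}, and $\E_N(R,A)=\E_N(R,A^2)\leq\E_N(A)$ by~\eqref{classical}. So the two groups coincide, and Theorem~\ref{thm:sandwich} becomes $(*)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rel}]
Put $\cA=\lev(H)$. The ring $R/B^2$ is also an LG-ring without residue field $\FF_2$, and $\E_N(R,B^2)\leq\E_N(B)\leq\E(\cA)$. By~\eqref{classical}, the groups $\GL_N(R,B^2)$ and $\E_N(R)$ commute modulo $\E_N(R,B^2)$. Suppose that $x_{12}(f)g\in H$ for some $g\in\GL_N(R,B^2)$. Taking the commutator with $x_{23}(1)$ we get $f\in\cA$. So the level of $H$ modulo $B^2$ is the image of $\cA$.

By Theorem~\ref{thm:sandwich}, ${}^h\E(\cA)\leq\E(\cA)\GL_N(R,B^2)$ for every $h\in H$. The group ${}^h\E(\cA)$ is perfect and lies in $\E_N(R)$. Passing to commutators, we obtain ${}^h\E(\cA)\leq\E(\cA)$. For the last assertion, Lemma~\ref{lem:power} and~\eqref{net} allow us to take $B=A^{r-1}\neq0$, and then $R/B$ is Artinian.
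\end{proof}

We finish with an overgroup whose net of ideals is not constant, however large $n$ is.

\begin{example}\label{ex}
Let $\mathcal G\subseteq\cF$ be the span of the products $\prod_{t=1}^{m-1}(\eta_{a_t}-\eta_{b_t})$ with all indices distinct. For an ideal $A$ put $H=\E(R+A\mathcal G+A^2\cF)$. By~\eqref{net}, $t_{I,J}(\xi)\in H$ whenever $\xi\in A$ and $I\cap J=\varnothing$.

Now let $C=I\cap J$ have $m-1$ elements, and suppose that $t_{I,J}(\xi)\in H$. Then the function equal to $\xi$ at $C$ and to $0$ elsewhere is congruent modulo $A^2$ to $c+f$, with $c\in R$ and $f\in A\mathcal G$. Evaluation outside $C$ shows that $c\in A$. Summation over all sets containing a fixed $(m-2)$-set $C_0$ annihilates $\mathcal G$. Taking $C_0\subset C$ we get $\xi\equiv(n-m)c$. If $m\geq3$, we can also take $C_0\not\subset C$ and get $(n-m)c\equiv0$. Therefore
$$\xi\in A^2\ \text{ if } m\geq3,\qquad \xi\in A^2+(n-2)A\ \text{ if } m=2.$$

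For instance, let $(n,m)=(9,3)$, $R=\mathbb Q[\epsilon]/(\epsilon^2)$ and $A=(\epsilon)$, or let $(n,m)=(8,2)$, $R=\mathbb Z/9$ and $A=(3)$. In both cases $H$ contains nontrivial transvections with $I\cap J=\varnothing$ and none with $|I\cap J|=m-1$. The only ideal possible in $(*)$ is then zero, but $H$ does not normalize $E$.

For $m=2$ this is the only kind of obstruction to a level being given by one ideal. If $A$ is generated by the differences of values of functions in $\cA$, the identity $f-s_{ab}f=(f(a)-f(b))(\eta_a-\eta_b)$ shows that $A\mathcal G\subseteq\cA$. When $n-2\in R^*$, it follows that $\cA=R+A\cF$.
\end{example}

\end{document}
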